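\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\newcommand{\kk}{{\bf k}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\con}{\mathbin{\lrcorner}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{subsection}

\begin{document}

\title{Homogeneous algebras with two relations\\ via the space $VR\cap RV$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For connected $s$-homogeneous algebras with two relations, Marcos and Volkov classified the pairs $(A,M)$ formed by the $s$-Veronese ring and the $(s,1)$-Veronese bimodule of the dual algebra, and studied $s$-Koszulity for each pair. We give a short proof of their theorem in arbitrary characteristic. It needs neither $s$-homogeneous triples nor any classification of quadratic algebras or their modules. The list is obtained by looking at the elements of rank one in $VR\cap RV$, where $V$ and $R$ are the spaces of generators and relations. We also show that for these algebras an upper bound on the Hilbert series already implies $s$-Koszulity, so that no Gr\"obner basis has to be verified.
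\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field, $V$ a finite dimensional vector space and $s\ge 3$ an integer. We study the graded algebras $\Lambda=T_\kk V/(R)$ with $R\subset V^{\ot s}$ and $\dim R=2$. For $\dim R=1$ the homological properties of $\Lambda$ go back to Dicks \cite{Dic}.

Berger \cite{B} extended the Koszul property to algebras with relations of degree $s$. The $\Ext$-algebra of an $s$-Koszul algebra $\Lambda$ is described in \cite{GMMZ} through two pieces of the dual algebra $\Lambda^!$, the Veronese ring $A$ and the Veronese bimodule $M$. Marcos and Volkov \cite{MV1} completed $(A,M)$ to an $s$-homogeneous triple, from which $\Lambda$ can be recovered. In \cite{MV2} they proved that the pairs $(A,M)$ of algebras with two relations form eleven families, described the algebras in each family, and examined their $s$-Koszulity.

Their proof, the only one we know, works backwards from the pair. It classifies the quadratic algebras with two generators, uses the indecomposable modules over a string algebra to restrict the two one-sided structures of $M$, glues these structures, and finally reconstructs $R$. Three of the families are imported from \cite{MV1}.

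Here we start from $R$ and from the space $W=VR\cap RV$. A nonzero element of $W$ is either a product $ufv$ with $u,v$ linear, or a twisted potential in two variables. This settles the case $\dim W=1$. If $\dim W\ge2$, then a pencil of $2\times2$ matrices determines $R$ (Theorem \ref{special}). The pair $(A,M)$ is then read off from $R$. The full statement is collected in Subsection \ref{main_res}. The only outside results used are the basic facts on the Koszul complex recalled in Subsection \ref{koz}.

The closest precedent for this approach is the work of Iyudu and Shkarin \cite[Subsection 1.1]{IS}. For algebras with $\dim R=\dim V$ and $\dim W=1$ they sort the generator of $W$ by its left and right ranks, and the iteration in Subsection \ref{first} is the one they use to compare these ranks. Several short arguments and most examples in Subsections \ref{nonk}, \ref{twists} and \ref{skoz} are taken from \cite{MV2}; we indicate them and prove them in full. Apart from Theorem \ref{special}, the main simplifications are a uniform construction of potentials with a non-diagonalizable twist (Proposition \ref{nu}) and the inequality in Theorem \ref{crit}.

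\section{Preliminary results}

\subsection{$s$-homogeneous algebras and their duals}

We put $n=\dim V$, write products in $T_\kk V$ by juxtaposition, and denote linear spans by $\la\dots\ra$. A {\it plane} is a two dimensional space, and $f\sim g$ means $f\in\kk^*g$. For a subspace or an element $X$ of $V^j$ $(j\ge1)$, let $\partial X$ and $\partial'X$ be the smallest subspaces such that $X$ lies in $(\partial X)V$ and in $V(\partial'X)$. Note that $\partial(UX)=U\partial X$ for $U\subset V$. We write $\xi\con h$ for the result of applying $\xi\in V^*$ to the first tensor factor of $h$.

Put $W_j=V^j$ for $j<s$, $W_s=R$, and
$$W_{j+1}=VW_j\cap W_jV\quad(j\ge s),\qquad W=W_{s+1}.$$
The dual algebra $\Lambda^!=T_\kk V^*/(R^\perp)$ has components $\Lambda^!_j=W_j^*$, and its product is dual to the inclusions $W_{i+j}\subset W_iW_j$. The {\it pair} of $\Lambda$ consists of the graded algebra $A=(\Lambda^!)^{(s)}$ and the graded $A$-bimodule $M=(\Lambda^!)^{(s,1)}$, where
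$$A_i=W_{si}^*,\qquad M_i=W_{si+1}^*\qquad(i\ge0).$$
We denote by $J$ the bimodule with $J_i=A_{i+1}$ for $i\ge0$; in \cite{MV2} it is called $J(A)[1]$. For a bimodule $N$ and an automorphism $\sigma$ of $A$, the bimodule ${}_\sigma N$ is $N$ with the left action $z\cdot e=\sigma(z)e$.

\begin{Def}
Let $U\subset V$ be a plane and $\nu\in GL(U)$. Define $\phi_\nu$ on $U^{s+1}$ by $\phi_\nu(hz)=\nu(z)h$ for $h\in U^s$, $z\in U$. A {\it $\nu$-twisted potential} on $U$ is an element $w\in U^{s+1}$ fixed by $\phi_\nu$. Its space of relations is $\partial'w$.
\end{Def}

If $R=\partial'w$ for a twisted potential $w$, then $w\in UR$ and $w=\phi_\nu^{-1}(w)\in RU$, so $w\in W$. In this case $\Lambda$ is the free product of $T_\kk U/(\partial'w)$ with a free algebra on $n-2$ generators.

\subsection{$s$-Koszulity and leading words}\label{koz}

In this subsection $\dim R$ is arbitrary. Let $\chi(2i)=si$ and $\chi(2i+1)=si+1$. The {\it generalized Koszul complex} has terms $K_i=W_{\chi(i)}\ot\Lambda$. Its differential $d:K_i\to K_{i-1}$ moves the last $\chi(i)-\chi(i-1)$ letters of the first factor into $\Lambda$. Let $H_i$ be its homology, graded by total degree. We use the following facts from \cite{B} (see also \cite[Section 2]{BM}). One always has $H_0=\kk$ and $H_1=0$. The algebra $\Lambda$ is $s$-Koszul if and only if $H_i=0$ for all $i\ge2$. In that case it satisfies the {\it extra condition}
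$$RV^{s-1}\cap\sum_{i=1}^{s-1}V^iRV^{s-1-i}=WV^{s-2}.$$
Write $\HH$ for Hilbert series and put $P(t)=\HH_A(t^s)-t\HH_M(t^s)$. The Euler characteristic of $K$ gives
\begin{equation}\label{euler}
P\,\HH_\Lambda=1+\sum_{i\ge2}(-1)^i\HH_{H_i}.
\end{equation}

Order a basis of $V$ and compare words of equal length lexicographically. Let $S$ be the set of leading words of nonzero elements of $R$. Call a word a {\it chain} if all its subwords of length $s$ are in $S$, and {\it normal} if none is. An {\it overlap} is a word of length $j$, $s<j<2s$, that begins and ends with words from $S$. The leading word of an element of $W_j$ is a chain, and hence
\begin{equation}\label{chains}
\dim W_j\le\text{the number of chains of length }j.
\end{equation}
Equality holds if $R$ is spanned by words. The next lemma is a form of the known monomial criterion for $s$-Koszulity; compare \cite{B,GM}.

\begin{lemma}\label{lead}
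If \eqref{chains} is an equality for all $j$ and every overlap is a chain, then $\Lambda$ is $s$-Koszul.
\end{lemma}
\begin{proof}
Each $W_j$ has a basis $\{w_c\}$ indexed by chains, where $w_c$ has leading term $c$. In $\Lambda$, a word that is not normal is a combination of smaller normal words. We show by induction on $j\ge1$ that $K$ is exact in degree $j$ and that the normal words of length $j$ form a basis of $\Lambda_j$.

For $i\ge1$, the degree $j$ part of $K_i$ has by induction a basis $w_c\ot b$ with $b$ normal. Order it by the words $cb$. Let $i\ge2$ and write $c=c'e$ with $c'$ of length $\chi(i-1)$. Modulo terms with words smaller than $cb$, the element $d(w_c\ot b)$ is $w_{c'}\ot eb$ if $eb$ is normal and zero otherwise. So if $w_c\ot b$ is the largest term of a cycle, then some word of $S$ starts in $e$ and ends in $b$. It forms an overlap with the last $s$ letters of $c$. Hence the part of $cb$ up to its end is a chain, of length at least $\chi(i+1)$. Thus $cb=c^+b^-$ for a chain $c^+$ of length $\chi(i+1)$, and subtracting a multiple of $d(w_{c^+}\ot b^-)$ lowers the largest term of the cycle. This proves exactness.

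Exactness expresses $\dim\Lambda_j$ through the numbers of chains and the dimensions in lower degrees. The same argument and formula apply to $T_\kk V/(S)$. So $\dim\Lambda_j$ is the number of normal words of length $j$.
\end{proof}

\subsection{Plan of the proof}

From now on $\dim R=2$. Section 3 describes the elements of $W$ and finds all $R$ with $\dim W\ge2$; this gives the first six families. Section 4 treats $\dim W\le1$, which gives the other five, and contains the remaining results on $s$-Koszulity.

\section{The space $W$}

\subsection{First restrictions on $W$}\label{first}

\begin{lemma}\label{prop}
Let $X\subset V^j$ $(j\ge1)$ and $U\subset V$ be subspaces. If $X\subset U\partial X$ or $X\subset(\partial'X)U$, then $X\subset U^j$. In particular, if $uf\sim fv\ne0$ with $u,v\in V$ and $f\in V^j$, then $f\sim u^j$ and $v\sim u$.
\end{lemma}
\begin{proof}
Iterating the first inclusion gives $X\subset U\partial X\subset U^2\partial^2X\subset\dots\subset U^j$. The second is symmetric. For the last claim, note that $\kk f=\partial(fv)=u\,\partial f$.
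\end{proof}

\begin{lemma}\label{rank}
A nonzero $w\in W$ has the same rank in $V\ot R$ and in $R\ot V$. If this rank is one, then $w=ufv$ with $u,v\in V$ and $uf,fv\in R$. If it is two, then $w$ is a twisted potential on a plane $U$ and $R=\partial'w\subset U^s$.
\end{lemma}
\begin{proof}
Let $U$ be the smallest subspace with $w\in UR$, so that $\dim U$ is the first rank. If the second rank is two, then $R=\partial w\subset U\partial R$. Hence $R\subset U^s$, which forces $\dim U=2$. By symmetry the two ranks agree. In rank two we have
\begin{equation}\label{pot}
w=y_1r_1+y_2r_2=r_1z_1+r_2z_2
\end{equation}
for a basis $r_1,r_2$ of $R$ and bases $y_1,y_2$ and $z_1,z_2$ of $U$. So $w$ is $\nu$-twisted for exactly one $\nu$, given by $\nu(z_i)=y_i$. In rank one, $w=ur=\rho v$ with $r,\rho\in R$, whence $r=fv$ and $\rho=uf$ for some $f$.
\end{proof}

\subsection{Algebras with $\dim W\ge2$}

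\begin{Def}
For independent $y_1,y_2\in V$, consider the following sequences of planes $R(j)\subset V^j$, $j\ge2$:
\begin{itemize}
\item[I.] $R(j)=\la y_1^j,\,y_2^j\ra$;
\item[II.] $R(j)=\la y_1y_2y_1\cdots,\,y_2y_1y_2\cdots\ra$, spanned by the two alternating words;
\item[III.] $R(j)=\la y_1^j,\,g_j\ra$, where $g_j=\sum_{i=0}^{j-1}\alpha^i\beta^{j-1-i}y_1^iy_2y_1^{j-1-i}$ and $(\alpha:\beta)\in\mathbb P^1$.
\end{itemize}
We call $R$ {\it special} if $R=R(s)$ for one of these sequences.
\end{Def}

In type III we have
\begin{equation}\label{g}
g_{j+1}=\alpha y_1g_j+\beta^jy_2y_1^j=\beta g_jy_1+\alpha^jy_1^jy_2.
\end{equation}

\begin{theorem}\label{special}
One has $\dim W\ge2$ if and only if $R$ is special. In this case $W_j=R(j)$ for all $j\ge s$, and $\Lambda$ is $s$-Koszul.
\end{theorem}
\begin{proof}
Let $R$ be special. In each type $R(j+1)\subset VR(j)\cap R(j)V$, so $R(j)\subset W_j$. For $y_1>y_2$ the set $S$ is $\{y_1^s,y_2^s\}$, the two alternating words, $\{y_1^s,y_1^{s-1}y_2\}$ or $\{y_1^s,y_2y_1^{s-1}\}$. In each case the only chains of length $j\ge s$ are the two words of the same shape, and every overlap is one of them. Now \eqref{chains} gives $W_j=R(j)$, and Lemma \ref{lead} gives $s$-Koszulity.

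Conversely, let $Y\subset W$ be a plane.

\smallskip
{\it Case 1: all nonzero elements of $Y$ have rank one.} A linear space of tensors of rank at most one has a common factor. Viewed in $V\ot R$, the plane $Y$ is therefore $uR$ or $Ur$. Viewed in $R\ot V$, it is $Rv$ or $\rho U$. Here $u,v\in V$, $r,\rho\in R$, and $U$ stands for a plane in $V$. The equality $uR=Rv$ would give $R=u\,\partial R$, contrary to Lemma \ref{prop}. So, up to left-right symmetry, $Y=\rho U$. By Lemma \ref{rank}, $\rho=uf$ and $R=fU$. Since $\rho\in R$, we get $uf=fv$ with $v\in U$. Thus $u\in U$ and $R=u^{s-1}U$. This plane and its mirror image are of type III with $\alpha\beta=0$.

\smallskip
Otherwise $Y$ has an element of rank two. Then $R\subset U^s$ for a plane $U$, and $Y\subset UR\cap RU$. The determinant on $U\ot R$ restricts to a nonzero quadratic form on $Y$. So the elements of rank at most one in $Y$ form either two lines or one.

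\smallskip
{\it Case 2: two lines.} Let them be spanned by $u_1f_1v_1$ and $u_2f_2v_2$. The sum of these elements has rank two, so $\{u_i\}$, $\{v_i\}$ are bases of $U$ and $\{f_iv_i\}$, $\{u_if_i\}$ are bases of $R$. Write $f_iv_i=\sum_jc_{ij}u_jf_j$. Choosing $\xi_j\in V^*$ with $\xi_j(u_i)=\delta_{ij}$, we get
$$c_{ij}f_j=(\xi_j\con f_i)\,v_i.$$
The element $f_j$ cannot be a left multiple of both $v_1$ and $v_2$. Hence the invertible matrix $(c_{ij})$ is diagonal or antidiagonal. If it is diagonal, then $u_if_i\sim u_i^s$ by Lemma \ref{prop}, and $R$ is of type I. If it is antidiagonal, then $f_1\in u_2\,\partial f_2$ and $f_2\in u_1\,\partial f_1$. Iteration gives $f_1\sim u_2u_1u_2\cdots$ and $f_2\sim u_1u_2u_1\cdots$, so $R$ is of type II.

\smallskip
{\it Case 3: one line.} Let it be spanned by $ufv$, and put $r=fv$, $\rho=uf$. Take $w\in Y$ of rank two. In bases of $U$ and $R$ that start with $u$ and $r$, we have $\det(w+c\,ur)=\det w+c\,w_{22}$. This is nonzero for all $c\in\kk$, so $w_{22}=0$. The same holds in $R\ot U$. Therefore
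$$w=ur'+u'r=\rho'v+\rho v',$$
where $\{u,u'\}$, $\{v,v'\}$ are bases of $U$ and $\{r,r'\}$, $\{\rho,\rho'\}$ are bases of $R$.

We claim that $r\sim\rho$. Take $\xi$ with $\xi(u)=0$ and $\xi(u')=1$. Then $\xi\con\rho=0$, and applying $\xi$ to $w$ gives $f=\xi\con\rho'$. If $r\not\sim\rho$, then $\rho'\in\la r,\rho\ra$, and so $f\sim(\xi\con f)v$. It follows that $\xi\con f\ne0$ and, by Lemma \ref{prop}, that $f\sim v^{s-1}$. The mirror argument gives $f\sim u^{s-1}$, and hence $\xi\con f=0$. This contradiction proves the claim.

By Lemma \ref{prop} we may now assume that $v=u$ and $r=\rho=u^s$. Then $\rho'\in pr'+\kk u^s$ for some $p\ne0$, and the two expressions for $w$ give
$$ur'-pr'u+u'u^s\in u^sV.$$
By \eqref{g}, the element $g_s$ built from $y_1=u$, $y_2=p^{-s}u'$, $\alpha=1$, $\beta=p$ satisfies the same condition as $r'$. So $h=r'-g_s$ satisfies $phu\in uh+u^sV$. This implies $X\subset u\,\partial X$ for $X=\la h,u^s\ra$. By Lemma \ref{prop}, $h\in\kk u^s$, and $R=\la u^s,g_s\ra$ is of type III.
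\end{proof}

\subsection{The pair $(A,M)$ for special $R$}\label{sp_pairs}

Let $R$ be special, $U=\la y_1,y_2\ra$, and let $a,b$ be the basis of $U^*$ dual to $y_1,y_2$. The quadratic algebra $Q=\kk\la a,b\ra/(R(2)^\perp)$ has the relations listed below. For $j\ge2$ the space $Q_j$ is spanned by two words. It maps onto $R(j)^*$, because $R(j)\subset U^iR(2)U^{j-2-i}$ for all $i$. Thus $Q_j=\Lambda^!_j$ for $j\ge s$. The subspace $U^\perp\subset V^*$ annihilates these components on both sides, and so
$$A=Q^{(s)},\qquad M=Q^{(s,1)}\oplus\kk^{n-2}.$$
In the last row of the table, $p\ne0$ and $q=p^s$.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
Type&Relations of $Q$&Basis $x,y$ of $A_1$&Relations of $A$&$Q^{(s,1)}$\\
\hline
I&$ab,\ ba$&$a^s,\ b^s$&$xy,\ yx$&$J$\\
II, $s$ even&$a^2,\ b^2$&$aba\cdots,\ bab\cdots$&$xy,\ yx$&${}_\sigma J$\\
II, $s$ odd&$a^2,\ b^2$&$aba\cdots,\ bab\cdots$&$x^2,\ y^2$&$J$\\
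III, $(0:1)$&$b^2,\ ab$&$ba^{s-1},\ a^s$&$x^2,\ yx$&$J$\\
III, $(1:0)$&$b^2,\ ba$&$a^{s-1}b,\ a^s$&$x^2,\ xy$&$J$\\
III, $(1:p)$&$b^2,\ ba-pab$&$qa^{s-1}b,\ a^s$&$x^2,\ xy-qyx$&$M(p)$\\
\hline
\end{tabular}
\end{center}
Here $\sigma$ exchanges $x$ and $y$, and $M(p)$ is the bimodule with generators $f_1,f_2$ of degree zero and relations
$$yf_1=f_1y,\quad xf_1=pf_1x,\quad f_1x=f_2y,\quad f_2x=xf_2=0,\quad yf_2=q^{-1}f_2y.$$

Let us justify the last two columns. The listed relations hold in $A$. They leave at most two independent words in each degree, so they define $A$. In the first three rows, left multiplication by $(a+b)^{s-1}$ is a bijection $Q^{(s,1)}\to J$. The element $a+b$ is central in type I, and moving it past a word exchanges $a$ and $b$ in type II. This accounts for the twist in the second row only. In the fourth and fifth rows, right and left multiplication by $a^{s-1}$, respectively, is a bimodule isomorphism onto $J$. In the last row, $f_1\mapsto a$, $f_2\mapsto b$ defines a surjection $M(p)\to Q^{(s,1)}$. It is injective because $f_1y^i$ and $f_2y^i$ span $M(p)_i$.

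\subsection{Non Koszulity of the dual algebra}\label{nonk}

Theorem \ref{special} supplies all that is needed for the following dimension count from \cite{MV2}.

\begin{coro}\label{nkoz}
An $s$-homogeneous algebra $\Gamma$ with $\dim\Gamma_s=2$ is not $s$-Koszul.
\end{coro}
\begin{proof}
We have $\Gamma=\Lambda^!$ with $\dim R=2$. The series $P$ of $\Gamma$ is $1-nt+(n^s-2)t^s-ct^{s+1}$ modulo $t^{2s}$, for some $c$. If $\Gamma$ is $s$-Koszul, then the coefficients of $t^{s+1}$ and $t^{s+2}$ in $P\HH_\Gamma$ vanish. Since $s+2<2s$, eliminating $c$ gives
$$\dim W_{s+2}+2n(n-\dim W)=0.$$
As $\dim W\le2\le n$, this requires $\dim W=2$ and $W_{s+2}=0$, contrary to Theorem \ref{special}.
\end{proof}

\section{Algebras with $\dim W\le1$}

\subsection{The pair $(A,M)$ for non-special $R$}\label{ns_pairs}

By Lemmas \ref{prop} and \ref{rank}, $W\ne0$ if and only if $R$ has one of the following forms. We also record an element $w\in W$ for each.
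\begin{itemize}
\item[(F1)] $R=\la y_1^s,f\ra$ and $w=y_1^{s+1}$.
\item[(F2)] $R=\partial'w$ for a $\nu$-twisted potential $w$ on a plane $U=\la y_1,y_2\ra$.
\item[(F3)] $R=\la y_1f,fy_k\ra$ and $w=y_1fy_k$, where either $k=1$, or $k=2$ and $y_1,y_2$ are independent.
\end{itemize}
By Theorem \ref{special}, $W=\kk w$ unless $R$ is special.

Let $A^0=\kk\la x,y\ra/(x,y)^2$. Define $A^0$-bimodules $D$, $B_1$, $B_2$ as follows. In degree zero, $D$ and $B_2$ have the basis $f_1,f_2$, and $B_1$ has the basis $f_1$. The only other component is $\kk\omega$, in degree one. The nonzero products of these basis elements with $x$ and $y$ are
$$f_1x=xf_1=f_2y=yf_2=\omega\ \text{ in }D,\qquad f_1y=xf_k=\omega\ \text{ in }B_k.$$
In (F2) we transfer $\nu$ to $A^0$ by identifying $y_1,y_2$ with $x,y$.

\begin{prop}\label{pairs}
If $W=0$, then $(A,M)=(A^0,\kk^n)$. If $R$ is not special and has the form {\rm(F1)}, {\rm(F2)} or {\rm(F3)}, then $(A,M)$ is respectively
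$$\big(\kk\la x,y\ra/(x^2,xy,yx),\,A/(x)\oplus\kk^{n-1}\big),\quad (A^0,\,{}_{\nu^{-1}}D\oplus\kk^{n-2}),\quad (A^0,\,B_k\oplus\kk^{n-k}).$$
\end{prop}
\begin{proof}
The first claim is immediate. For the others, complete the $y_i$ to a basis of $V$ by elements $x_i$.

In (F1) we have $W_j=\kk y_1^j$ for $j>s$. Let $y=(y_1^*)^s$, and let $0\ne x\in R^*$ vanish on $y_1^s$. The powers of $y_1^*$ are nonzero, while every product of degree greater than $s$ with a factor $x$ or $x_i^*$ is zero. This gives the stated pair.

In (F2) and (F3), $w$ is not a power of a linear form. So $W_{s+2}=Vw\cap wV=0$ by Lemma \ref{prop}. Thus $A=A^0$ and $M=V^*\oplus\kk\omega$, where $\omega(w)=1$. In (F2) take $x,y$ dual to $r_1,r_2$ in \eqref{pot}. Then $ez=e(z)\omega$ and $ze=e(\nu^{-1}z)\omega$ for $e\in V^*$ and $z\in A_1=U$. In (F3) take $x,y$ dual to $y_1f,fy_k$. Then $ey=e(y_1)\omega$, $xe=e(y_k)\omega$ and $ex=ye=0$. These are the stated bimodules.
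\end{proof}

We call a twisted potential $w$ {\it good} if $\partial'w$ is a plane that is not special.

\begin{lemma}\label{excl}
\begin{enumerate}
\item In {\rm(F1)}, $R$ is special if and only if $f$ is congruent modulo $\kk y_1^s$ to $g^s$ or to $\sum_{i=0}^{s-1}\alpha^i\beta^{s-1-i}y_1^igy_1^{s-1-i}$ for some $g\in V$ and $\alpha,\beta\in\kk$.
\item A twisted potential on $U$ is good if and only if it has none of the forms
$$ug^s+vh,\qquad (uv)^{t+1}+\alpha(vu)^{t+1},\qquad (uv)^tu+\alpha(vu)^tv$$
with $u,v,g\in U$, $h\in U^s$ and $\alpha\in\kk^*$.
\item In {\rm(F3)} with $k=1$, $R$ is special if and only if $s=2t$ and $f=(gy_1)^{t-1}g$ for some $g\in V$.
\item In {\rm(F3)} with $k=2$, $R$ is special if and only if $f\sim y_1^{s-1}$, $f\sim y_2^{s-1}$, or $s=2t+1$ and $f\sim(y_2y_1)^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be special, so that $W=R(s+1)$, and let $u,v$ be its defining basis. In types I and II, the elements of rank one in $W$ are the multiples of the two defining words. In type III, by \eqref{g}, they are the multiples of $u^{s+1}$ if $\alpha\beta\ne0$. If $\alpha\beta=0$, then $W$ is $u^s\la u,v\ra$ or $\la u,v\ra u^s$. Comparing $w$ with this list gives the conditions in 1, 3 and 4; scalars can be absorbed into $g$ because $\kk$ is algebraically closed. Conversely, each of these conditions exhibits $R$ as a special plane.

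For 2, a potential has the first form exactly when its rank is at most one or $R=\partial'w$ contains some $g^s\ne0$. If the rank is two, the latter gives independent elements $w,g^{s+1}\in W$, so it happens exactly for types I and III. A potential of rank two has one of the other forms exactly when $R$ is of type II.
\end{proof}

\subsection{The possible twists}\label{twists}

In this subsection we write $u=y_1$, $v=y_2$ and $w=ur_1+vr_2$ for a twisted potential $w$. We will use the following test.

\begin{lemma}\label{test}
Suppose that $r_1$ and $r_2$ have leading words $v^lu^{k-1}$ and $v^{l-1}u^k$ with $k,l\ge2$. Then $w$ is good and the algebra $\Lambda$ with $R=\partial'w$ is $s$-Koszul.
\end{lemma}
\begin{proof}
In an overlap, the common part of the two words begins with $v$ and ends with $u$, so their subwords $vu$ must be aligned. Hence $v^lu^k$ is the only overlap and the only chain of length greater than $s$. Since $w\in W$, the claims follow from \eqref{chains} and Lemma \ref{lead}.
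\end{proof}

\begin{prop}\label{nu}
A good $\nu$-twisted potential exists if and only if, in a suitable basis $u,v$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $\nu={\rm diag}(\lambda_1,\lambda_2)$ and $\lambda_1^k\lambda_2^{s+1-k}=1$ for some $2\le k\le s-1$;
\item[\rm(b)] $\nu={\rm diag}(\lambda_1,\lambda_2)$, $\lambda_1^s\lambda_2=\lambda_1\lambda_2^s=1$, and {\rm(a)} fails;
\item[\rm(c)] $\nu={\rm diag}(1,\lambda_2)$, where $\lambda_2$ is a primitive $s$-th root of unity;
\item[\rm(d)] $\nu(u)=\lambda u$ and $\nu(v)=\lambda(u+v)$, where $\lambda^{s+1}=1$, and $\lambda=\pm1$ if $s=3$.
\end{itemize}
In {\rm(a)} and {\rm(d)} the potential can be chosen so that $\Lambda$ is $s$-Koszul. In {\rm(b)} and {\rm(c)} it is unique up to rescaling $u$ and $v$, and $R$ is respectively
\begin{gather}
\Big\la v^s+\sum_{i=0}^{s-1}\lambda_1^{i+1}u^ivu^{s-1-i},\ \ u^s+\sum_{i=0}^{s-1}\lambda_2^{i+1}v^iuv^{s-1-i}\Big\ra,\label{Rb}\\
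\Big\la u^s+v^s,\ \ \sum_{i=0}^{s-1}\lambda_2^iv^iuv^{s-1-i}\Big\ra.\label{Rc}
\end{gather}
\end{prop}
\begin{proof}
Choose the basis so that $\nu$ is diagonal or has the shape in (d). Let $\nu_0$ be its diagonal part, and put $\tau=\phi_{\nu_0}$ and $[h]=\sum_{i=0}^s\tau^ih$. The map $\tau$ rotates a word and multiplies it by a nonzero scalar. If $\tau^{s+1}h=h$, then $\tau[h]=[\tau h]=[h]$.

\smallskip
{\it Diagonal $\nu$.} Here we follow \cite{MV2}. On a word with $k$ letters $u$, the map $\tau^{s+1}$ is multiplication by $\lambda_1^k\lambda_2^{s+1-k}$. In case (a), the potential $[v^{s+1-k}u^k]$ satisfies Lemma \ref{test} for the order $v>u$.

If (a) fails, then every $\nu$-twisted potential has the form
$$w=\alpha_0u^{s+1}+\alpha_1[vu^s]+\alpha_2[uv^s]+\alpha_3v^{s+1}.$$
The four coefficients can be nonzero only if $\lambda_1=1$, $\lambda_1^s\lambda_2=1$, $\lambda_1\lambda_2^s=1$ and $\lambda_2=1$, respectively. Since $\nu\ne1$, we have $\alpha_0\alpha_1=\alpha_2\alpha_3=\alpha_0\alpha_3=0$. A single summand is not good, by Lemma \ref{excl}. So the nonzero coefficients of a good $w$ are $\{\alpha_1,\alpha_2\}$, $\{\alpha_0,\alpha_2\}$ or $\{\alpha_1,\alpha_3\}$, and $\nu$ permits at most one of these options. The first gives (b), the second gives (c), and the third becomes the second on exchanging $u$ and $v$. Rescaling $u$ and $v$ makes both coefficients equal to $1$, which gives \eqref{Rb} and \eqref{Rc}.

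Neither plane is special. For $u>v$, the leading words $u^s,uv^{s-1}$ of \eqref{Rc} admit only one chain of length $s+1$. As for \eqref{Rb}, a special plane contains a nonzero element fixed by the exchange of the first and third tensor factors. The two generators in \eqref{Rb} have no degree in $v$ in common, so one of them would be fixed. This gives $\lambda_1^2=1$, up to symmetry. Then $\lambda_1^2\lambda_2^{s-1}=\lambda_1^{-s(s-1)}=1$, and (a) would hold.

\smallskip
{\it Non-diagonal $\nu$.} Now $\phi_\nu=\tau+\delta$, where $\delta(hu)=0$ and $\delta(hv)=\lambda uh$. Write $w=\sum w_k$ with $w_k$ of degree $k$ in $v$. The condition $\phi_\nu w=w$ becomes
\begin{equation}\label{tri}
(1-\tau)w_k=\delta w_{k+1}\quad\text{for all }k\ge0.
\end{equation}
The top component of $w\ne0$ is fixed by $\tau$, so we must have $\lambda^{s+1}=1$. Assume this; then $\tau^{s+1}=1$. For $1\le i\le s-1$ put $c_i=[u^{s-i}vu^{i-1}v]$. Only the zeroth and the $i$-th terms of this sum end in $v$, so $\delta c_i=\lambda u^{s+1-i}vu^{i-1}+\lambda^{i+1}u^ivu^{s-i}$. Since $[u^jvu^{s-j}]=\lambda^{-j}[vu^s]$, we get
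\begin{equation}\label{obs}
[\delta c_i]=\lambda(1+\lambda^i)[vu^s].
\end{equation}

Suppose that (d) holds. If $\lambda=-1$, put $w_2=c_1$. Otherwise there is $i\in\{2,3\}$ with $i\le s-1$ and $\lambda^i\ne-1$. Indeed, $\lambda^2=\lambda^3=-1$ would give $\lambda=1=-1$, and for $s=3$ we have $\lambda=1$ and can take $i=2$. Put
$$w_2=(1+\lambda^i)c_1-(1+\lambda)c_i.$$
In both cases $[\delta w_2]=0$. In degree one in $v$, the map $\tau$ cyclically permutes the basis $\tau^j(vu^s)$, so the kernel of $h\mapsto[h]$ is the image of $1-\tau$. Hence $\delta w_2=(1-\tau)w_1$ for some $w_1$. After subtracting a multiple of $[vu^s]$, we may assume that $u^sv$ does not occur in $w_1$, that is, $\delta w_1=0$. Then $w=w_2+w_1$ satisfies \eqref{tri}. All rotations of $v^2u^{s-1}$ occur in $w$, and no word of $w$ has more than two letters $v$. So Lemma \ref{test} applies, with $v>u$ and $l=2$.

It remains to exclude $s=3$, $\lambda^2=-1\ne1$. By \eqref{tri}, the top component $w_k$ of $w$ satisfies $\tau w_k=w_k$ and $[\delta w_k]=0$. As $\lambda^2\ne1$, the words $v^4$, $uvuv$ and $vuvu$ cannot occur in a $\tau$-invariant element. So if $k\ge2$, then $w_k\sim c_1$ or $w_k\sim[uv^3]$. But $[\delta c_1]\ne0$ by \eqref{obs}, and
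$$\big[\delta[uv^3]\big]=\lambda\big[u^2v^2+\lambda uvuv+\lambda^2uv^2u\big]=\lambda(1+\lambda^3)c_1\ne0.$$
Thus $k\le1$ and $w\in\kk vu^3+uU^3$, which is not good by Lemma \ref{excl}.
\end{proof}

\subsection{Criteria and examples for $s$-Koszulity}\label{skoz}

\begin{theorem}\label{crit}
The following are equivalent: {\rm(1)} $\Lambda$ is $s$-Koszul; {\rm(2)} $H_2=0$; {\rm(3)} $\HH_\Lambda=1/P$; {\rm(4)} $\HH_\Lambda\le1/P$ coefficientwise.
\end{theorem}
\begin{proof}
As in \cite{MV2}, we prove the following claim: {\it if $H_i$ is nonzero in degree $j$ for some $i\ge3$, then $H_2$ is nonzero in some degree less than $j$.} The theorem follows. Indeed, (1) implies the other conditions. If (1) fails, the claim gives $H_2\ne0$, and by \eqref{euler} the series $\HH_\Lambda-1/P$ is nonzero with positive lowest coefficient.

The claim is empty if $R$ is special or $W=0$. Let $W=\kk w$. The arguments for (F1) and (F3) are those of \cite{MV2}. For (F2) we replace the inductive construction given there by one extension of a homomorphism.

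\smallskip
(F1) Let $y_1^{\chi(i)}\ot g$ be a homogeneous cycle that is not a boundary, $i\ge3$. If $i$ is even, then $y_1^{s-1}g=0$ and $g\notin y_1\Lambda$. If $i$ is odd, then $y_1g=0$ and $g\notin y_1^{s-1}\Lambda$. Write $g=y_1^lh$ with $h\notin y_1\Lambda$ homogeneous. In both cases $y_1^{s-1}h=0$. So $y_1^s\ot h$ is a cycle of smaller degree, and it does not lie in $dK_3=y_1^s\ot y_1\Lambda$.

\smallskip
(F3) Here $i=3$. A nonzero cycle $w\ot g$ has $y_kg=0$. Then $fy_k\ot g$ is a cycle of smaller degree, and it does not lie in $dK_3\subset y_1f\ot\Lambda$.

\smallskip
(F2) Again $i=3$. Let $C=T_\kk U/(R)$ and $w=\sum_{k,l}y_kF_{kl}y_l$. Both $\{\sum_lF_{kl}y_l\}_k$ and $\{\sum_ky_kF_{kl}\}_l$ are bases of $R$.

First, $C_e\ne0$ for all $e\ge0$. This follows from the construction of point sequences in \cite{ATV}, which we recall. Regard elements of $U^*$ as columns, and evaluate the $2\times2$ matrix $F$ on $s-1$ of them. A product $\xi_1\cdots\xi_s$ vanishes on $R$ if and only if $F(\xi_1,\dots,\xi_{s-1})\xi_s=0$, and also if and only if $\xi_1^TF(\xi_2,\dots,\xi_s)=0$. Since $\det F$ is a quadratic form in $\xi_1$, there are nonzero $\xi_1,\dots,\xi_{s-1}$ with $F(\xi_1,\dots,\xi_{s-1})$ singular. Choose $\xi_s\ne0$ in its kernel. Then $F(\xi_2,\dots,\xi_s)$ is singular, and we can continue forever. The product $\xi_1\cdots\xi_e$ is a nonzero functional on $C_e$.

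Next, the left $C$-module $\kk$ has a free resolution that begins with $C^2\to C^2\to C$ and is given by the generators $y_l$ and the relations $\sum_lF_{kl}y_l$. Applying $\Hom_C(-,\Lambda)$ gives the maps
$$g\mapsto(y_lg)_l,\qquad (h_l)_l\mapsto\Big(\sum_lF_{kl}h_l\Big)_k.$$
In the second basis of $R$, these are the maps $K_3\to K_2\to U\ot\Lambda\subset K_1$. Let $\kk_e$ be the trivial module placed in degree $e$. In the category of graded left $C$-modules we thus have
$$\Hom(\kk_e,\Lambda)=(H_3)_{e+s+1},\qquad \Ext^1(\kk_e,\Lambda)=(H_2)_{e+s+1}.$$

Suppose that the claim fails for $j=e+s+1$. Let $E=\bigoplus_{l=0}^{e+1}C_l^*$, with $C_l^*$ in degree $e-l$ and the action $(c\psi)(c')=\psi(c'c)$. The quotient of $E$ by $C_0^*=\kk_e$ has composition factors $\kk_{e'}$ with $e'<e$, so $\Ext^1(E/\kk_e,\Lambda)=0$. Hence a nonzero map $\kk_e\to\Lambda$ extends to $E$. The extension kills $C_{e+1}^*$, which lies in degree $-1$. Since $C_{e+1}\ne0$, it also kills $C_{e+1}C_{e+1}^*=C_0^*$, a contradiction.
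\end{proof}

The examples and the obstructions in the next proof come from \cite{MV2}. Because of condition (4), it is enough to count a spanning set of words.

\begin{prop}\label{exist}
\begin{enumerate}
\item An $s$-Koszul algebra with non-special $R$ of the form {\rm(F1)} exists if and only if $(n,s)\ne(2,3)$.
\item The algebra with relations \eqref{Rc} is $s$-Koszul for every $n\ge2$.
\item A non-special $R$ of the form {\rm(F3)} with $k=1$ violates the extra condition. For $k=2$ and every $n\ge2$, some non-special $R$ gives an $s$-Koszul algebra.
\item An $s$-Koszul algebra with $W=0$ exists if and only if $(n,s)\ne(2,3),(2,4)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{pairs}, the series $P$ in 1, 2 and 4 is respectively
$$1-nt+t^s+\frac{t^s-t^{s+1}}{1-t^s},\qquad 1-nt+2t^s-t^{s+1},\qquad 1-nt+2t^s.$$

{\it Obstructions.} In the three excluded cases, where $n=2$, the series $1/P$ has a negative coefficient:
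\begin{center}
\begin{tabular}{ll}
item 1, $s=3$:&$1,2,4,6,9,12,15,17,17,13,3,-16,\dots$\\
item 4, $s=3$:&$1,2,4,6,8,8,4,-8,\dots$\\
item 4, $s=4$:&$1,2,4,8,14,24,40,64,100,152,224,320,440,576,704,768,$\\
&$656,160,-1088,\dots$
\end{tabular}
\end{center}
In 3 with $k=1$, the element $fy_1f$ lies in $RV^{s-1}\cap V^{s-1}R$. It does not lie in $WV^{s-2}=y_1fy_1V^{s-2}$, because $fy_1\not\sim y_1f$.

\smallskip
{\it Monomial examples.} Lemma \ref{lead} applies to the following planes.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Item&$R$&Overlaps\\
\hline
1, $n\ge3$&$\la y_1^s,\ x_1y_1^{s-2}x_2\ra$&powers of $y_1$\\
3, $k=2$&$\la y_1^2y_2^{s-2},\ y_1y_2^{s-1}\ra$&$y_1^2y_2^{s-1}$\\
4, $n\ge3$&$\la x_1^{s-1}x_2,\ x_1^{s-1}x_3\ra$&none\\
4, $s\ge5$&$\la x_1x_2x_1x_2^{s-3},\ x_1^2x_2^{s-2}\ra$&none\\
\hline
\end{tabular}
\end{center}

{\it The remaining examples.} These are \eqref{Rc} and, for item 1 with $n=2$ and $s\ge4$,
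\begin{equation}\label{R7}
R=\la u^s,\ uv^{s-1}-vu^{s-2}v\ra.
\end{equation}
For $u>v$ both have leading words $u^s$ and $uv^{s-1}$, so $\dim W=1$. Let $n=2$ first. A normal word is uniquely a product of $v^i$ $(i\ge0)$, a sequence of {\it blocks} $u^kv^l$ $(1\le k\le s-1,\ 1\le l\le s-2)$, and $u^j$ $(0\le j<s)$. The blocks have the generating function $\beta=(t-t^s)(t-t^{s-1})/(1-t)^2$.

Let $Z$ be a set of block sequences that are leading words of elements of the ideal $(R)$, and let $\gamma$ be its generating function. Assume that each member of $Z$ contains the block $u^{s-1}v$ at its start and nowhere else, and that no member is an initial sequence of blocks of another. Let $G$ count the block sequences avoiding $Z$. Putting a block in front of such a sequence yields either a nonempty sequence avoiding $Z$, or a member of $Z$ followed by an arbitrary sequence avoiding $Z$. So $\beta G=G-1+\gamma G$. The normal words whose block sequences avoid $Z$ span $\Lambda$, and hence
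\begin{equation}\label{count}
\HH_\Lambda\le\frac{1-t^s}{(1-t)^2(1-\beta+\gamma)}=\frac{1-t^s}{1-2t+t^s+t^{s+1}-t^{2s-1}+(1-t)^2\gamma}.
\end{equation}

For \eqref{Rc}, let $r$ be the second generator. The element $u^{s-1}r-(u^s+v^s)v^{s-1}$ has the leading word $u^{s-1}v\cdot uv^{s-2}$. Let $Z$ consist of this word. Then $\gamma=t^{2s-1}$, and the last denominator in \eqref{count} is $(1-t^s)(1-2t+2t^s-t^{s+1})=(1-t^s)P$.

For \eqref{R7}, we have in $\Lambda$
$$u^{s-1}v\cdot u^{s-2}v=u^sv^{s-1}=0,\qquad u^{s-2}v\cdot v^{s-2}=u^{s-3}v\cdot u^{s-2}v.$$
Multiplying the first equality by powers of $v$ gives $u^{s-1}v\,(u^{s-3}v)^k\,u^{s-2}v^l=0$ for $k\ge0$ and $1\le l\le s-2$. Let $Z$ consist of these words. There is one of each length at least $2s-1$, so $\gamma=t^{2s-1}/(1-t)$. The denominator is $1-2t+t^s+t^{s+1}-t^{2s}=(1-t^s)P$.

In both cases $\HH_\Lambda\le1/P$. Allowing $m$ further free letters changes a word count $1/P$ into $1/(P-mt)$, so this bound holds for \eqref{Rc} with any $n$. Theorem \ref{crit} finishes the proof.
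\end{proof}

\section{Main result and remarks}

\subsection{The main result}\label{main_res}

We can now assemble the theorem of \cite[Subsection 5.1]{MV2}. The bimodules in it were defined in Subsections \ref{sp_pairs} and \ref{ns_pairs}.

\begin{theorem}\label{main}
Let $\kk$ be algebraically closed, $s\ge3$, $n=\dim V$, and $\Lambda=T_\kk V/(R)$ for a plane $R\subset V^{\ot s}$. Then $R$ belongs, in a suitable basis of $V$, to exactly one of the families below. For every $R$ in a family, $A$ is the algebra on $x,y$ with the listed relations, and $M\cong N\oplus\kk^m$ with $m=n-\dim N_0$.
\begin{center}\rm
\begin{tabular}{|r|l|l|l|}
\hline
&$R$&Relations of $A$&$N$\\
\hline
1&$\la y_1^s,\ y_2^s\ra$&$xy,\ yx$&$J$\\
2&$\la (y_1y_2)^t,\ (y_2y_1)^t\ra$, $s=2t$&$xy,\ yx$&${}_\sigma J$\\
3&$\la (y_1y_2)^ty_1,\ (y_2y_1)^ty_2\ra$, $s=2t+1$&$x^2,\ y^2$&$J$\\
4&$\la y_1^s,\ y_2y_1^{s-1}\ra$&$x^2,\ yx$&$J$\\
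5&$\la y_1^s,\ y_1^{s-1}y_2\ra$&$x^2,\ xy$&$J$\\
6&$\la y_1^s,\ \sum_{i=0}^{s-1}p^{s-1-i}y_1^iy_2y_1^{s-1-i}\ra$, $p\ne0$&$x^2,\ xy-p^syx$&$M(p)$\\
7&$\la y_1^s,\ f\ra$&$x^2,\ xy,\ yx$&$A/(x)$\\
8&$\partial'w$, $w$ a $\nu$-twisted potential on $\la y_1,y_2\ra$&$(x,y)^2$&${}_{\nu^{-1}}D$\\
9&$\la y_1f,\ fy_1\ra$&$(x,y)^2$&$B_1$\\
10&$\la y_1f,\ fy_2\ra$&$(x,y)^2$&$B_2$\\
11&none of the forms (F1)--(F3)&$(x,y)^2$&$0$\\
\hline
\end{tabular}
\end{center}
In families {\rm7--10} one excludes exactly the elements $f$ and $w$ listed in parts {\rm1--4} of Lemma \ref{excl}. Moreover:
\begin{itemize}
\item[\rm(i)] The twists occurring in family {\rm8} are, up to conjugation, those of cases {\rm(a)--(d)} of Proposition \ref{nu}. With this restriction, all listed pairs occur for every $n\ge2$.
\item[\rm(ii)] The pair determines the family. In families {\rm1--6}, {\rm8(b)} and {\rm8(c)} it determines $\Lambda$ up to isomorphism; in the last two cases $R$ is \eqref{Rb} and \eqref{Rc}.
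\item[\rm(iii)] All algebras in families {\rm1--6} are $s$-Koszul. Those in family {\rm9} violate the extra condition and are not $s$-Koszul.
\item[\rm(iv)] Every pair in {\rm8(a)}, {\rm8(c)}, {\rm8(d)} and {\rm10} comes from an $s$-Koszul algebra. The same holds in family {\rm7} if and only if $(n,s)\ne(2,3)$, and in family {\rm11} if and only if $(n,s)\ne(2,3),(2,4)$.
\item[\rm(v)] The $s$-Koszulity of $\Lambda$ is equivalent to the exactness of $K$ at $K_2$, and also to the equality $\big(\HH_A(t^s)-t\HH_M(t^s)\big)\HH_\Lambda(t)=1$. The algebra $\Lambda^!$ is never $s$-Koszul.
\end{itemize}
\end{theorem}
\begin{proof}
Families 1--6, 7--10 and 11 correspond to $\dim W=2$, $1$ and $0$. The table is given by Theorem \ref{special} and Subsections \ref{sp_pairs} and \ref{ns_pairs}.

Let us check that the pairs separate the families. The dimension of $A_2$ is $2$ in 1--6, $1$ in 7, and $0$ in 8--11. The number of lines in $A_1$ with square zero is $0$ in 1 and 2, $2$ in 3, and $1$ in 4--6. The left and right actions on $M$ agree in 1 but not in 2. In 4--6 the line with square zero is $\kk x$, and the identity $\alpha xe=\beta ex$ $(e\in M_0)$ determines the parameter $(\alpha:\beta)$ of type III. Only family 11 has $M_1=0$. The left and right annihilators of $A_1$ in $M_0$ have codimension two in 8, are equal hyperplanes in 9, and are distinct hyperplanes in 10. Finally, in 8 the identity $\nu(z)e=ez$ $(z\in A_1,\ e\in M_0)$ determines $\nu$. Together with Proposition \ref{nu}, this proves (ii) and shows that the families are disjoint.

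Families 7, 9, 10 and 11 are nonempty. Take $f=x_1^s+y_1^{s-1}x_1$ in 7, $f=x_1^{s-1}$ in 9, and $f=y_1y_2^{s-2}$ in 10; none of these is excluded by Lemma \ref{excl}. In 11 take $R=\la x_1x_2^{s-1},x_1x_2^{s-2}x_1\ra$, which has no chain of length $s+1$. With Proposition \ref{nu} this gives (i). Items (iii) and (iv) follow from Theorem \ref{special} and Propositions \ref{nu} and \ref{exist}. Item (v) is Theorem \ref{crit} together with Corollary \ref{nkoz}.
\end{proof}

\subsection{Some remarks and an open case}

Our statement differs in four small points from the one printed in the December 2018 version of \cite{MV2}.
\begin{itemize}
\item Family 3 appears there with ${}_\sigma J$ in place of $J$. The twist has to be dropped. The element $a\in M_0$ of Subsection \ref{sp_pairs} satisfies $xa=ax=0$ and $ay\ne0$, and ${}_\sigma J\oplus\kk^m$ has no such element of degree zero.
\item In family 7 both excluded forms of $f$ are read modulo $y_1^s$, since $R$ depends only on this class.
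\item The sums in \eqref{Rb} end at $i=s-1$.
\item The number called $m$ in the statements on $s$-Koszulity there is our $n$.
\end{itemize}
Whether the algebras \eqref{Rb} are $s$-Koszul for every $s$ is Problem 2 of \cite{MV2}. The theorem of Marcos and Volkov makes no claim about it, and it is not decided here.

\end{document}
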